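\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\bj}{{\mathcal J}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\dd}{{\mathfrak d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title[A direct comparison of two deformations]{A direct comparison of two deformations of C$^*$-algebras by actions of K\"ahlerian Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


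\begin{abstract}
We give a short proof of the theorem of Bieliavsky, Gayral, Neshveyev and Tuset identifying the oscillatory integral deformation of a C$^*$-algebra by an action of a negatively curved K\"ahlerian Lie group with its deformation by a dual $2$-cocycle. The quantization maps are computed straight from their definition, with no use of the cocycle identity or of quantum group theory.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note contains a short proof of a theorem of Bieliavsky, Gayral, Neshveyev and Tuset \cite[Theorem~3.4]{BGNT}, which identifies two deformations of a C$^*$-algebra $A$ carrying an action of a negatively curved K\"ahlerian Lie group $G$. Both are built from the same kernel on $G\times G$. Bieliavsky and Gayral~\cite{BG}, extending Rieffel's construction for $\R^d$~\cite{Ri}, insert the kernel into an oscillatory integral and obtain a product $\star$ and a C$^*$-algebra $A_\theta$. Neshveyev and Tuset~\cite{NT}, extending Kasprzak's construction for abelian groups~\cite{Kas}, regard the kernel as a dual $2$-cocycle $\Omega_\theta$. Their algebra $A_{\Omega_\theta}$ is generated by the images of $A$ under quantization maps $T_\nu$, which are slices of $f\mapsto L(f\otimes1)L^*$ for an operator $L$ made out of $\Omega_\theta$. For $\R^d$ the two constructions were compared in~\cite{BNS}, and more simply in~\cite{N}.

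For K\"ahlerian groups the only proof we know is that of~\cite{BGNT}, as corrected in~\cite{Add} after $\Omega_\theta$ was found to be coisometric but not unitary. It reaches $T_\nu$ through the Fourier algebra and a pentagon-type identity for $L$. This identity rests on a relation between $\Omega_\theta$ and the projection $\Omega_\theta^*\Omega_\theta$, which is checked by decomposing $\Omega_\theta$ into Fourier transforms and a change of variables and then finding the range of the latter. The resulting formula for $T_\nu$ is extended to bounded functions by ultraweak continuity, and the passage from elementary groups to general ones is sketched.

Our observation is that all these steps can be skipped, because on elementary tensors $L^*$ is essentially the product $\star$ itself:
$$
L^*(\bj\xi\otimes f)(x,\cdot)=\Delta(x)^{-1/2}\,(Pf)\star(\lambda_x\xi).
$$
Here $\Delta$ is the modular function, $\bj$ is the unitary defined by group inversion, and $P$ is a bijection of the Schwartz space. A matrix coefficient of $T_\nu$ is therefore an integral of a product of four functions. Associativity and cyclicity turn it into a matrix coefficient of an element of $A_\theta$. The computation applies to all $G$ and all $A$ at once, and it also shows that $\Omega_\theta$ is a coisometry. We assume no result of~\cite{BGNT} or~\cite{NT}. From~\cite{BG} we take only the construction of $A_\theta$ and the basic properties of $\star$ listed in Theorem~\ref{t:BG}.

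Several ingredients have precedents. The Fourier multiplier in Lemma~\ref{l:modular} appears, differently normalized, in \cite[Lemma~2.1]{BGNT}. Our Lemma~\ref{l:weak} and Proposition~\ref{p:quant} are versions of Lemmas~2.6, 2.7 and Proposition~2.12 there, and the final approximation argument is close to the one given there. The displayed formula has the shape of De Commer's Galois map~\cite{DC}, which is used in \cite[Section~2.2]{BGNT2} to construct coisometric dual cocycles. Reading $T_\nu$ as convolution with a fixed operator is in the spirit of Werner's quantum harmonic analysis~\cite{W,H}; for Rieffel's deformation such a description is given in \cite[Section~2]{N}. What is new is the direct route from the definition of $L$ to the theorem.

\section{Preliminaries}

An elementary K\"ahlerian Lie group is the manifold $\R\times\R^{2d}\times\R$ with the product
\begin{equation}\label{e:law}
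(a,v,t)(a',v',t')=\big(a+a',\;e^{-a'}v+v',\;e^{-2a'}t+t'+\tfrac12e^{-a'}\omega_0(v,v')\big),
\end{equation}
where $\omega_0$ is the standard symplectic form. Here $(a,v,t)=\exp(aH)\exp(v+tE)$, and the nonzero brackets are $[H,v]=v$, $[H,E]=2E$ and $[v,v']=\omega_0(v,v')E$.

Throughout, $G$ is an arbitrary negatively curved K\"ahlerian Lie group, with Lie algebra $\g$. By~\cite{PS} it is an iterated semidirect product $(\dots(G_n\ltimes G_{n-1})\ltimes\dots)\ltimes G_1$ of elementary groups of dimensions $2d_j+2$, in which $G_k$ acts on $G_j$, for $k>j$, by automorphisms of the form
\begin{equation}\label{e:aut}
(a,v,t)\mapsto(a,\sigma v,t),\qquad\sigma\in\operatorname{Sp}(2d_j,\R).
\end{equation}
Writing $g=g_1\cdots g_n$ with $g_j=(a_j,v_j,t_j)\in G_j$, we get global coordinates $(a,v,t)$ on $G$, now with $a,t\in\R^n$. By \eqref{e:law} and \eqref{e:aut}, the Lebesgue measure $dg$ is a left Haar measure, the modular function is
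$$
\Delta(g)=\prod_je^{-(2d_j+2)a_j},\qquad\text{so that}\qquad\int f(g^{-1})\,dg=\int\Delta(g)^{-1}f(g)\,dg,
$$
and
\begin{equation}\label{e:shift}
(a,v,t)(0,0,s)=(a,v,t+s)\quad\text{for}\quad s\in\R^n.
\end{equation}

We write $(\lambda_xf)(g)=f(x^{-1}g)$ and $\check f(g)=f(g^{-1})$. Scalar products are linear in the first variable, $\K$ is the algebra of compact operators on $L^2(G)$, and $\omega_{\xi,\zeta}=(\cdot\,\xi,\zeta)\in\K^*$. Square brackets denote the closed linear span.

Let $\widetilde X$ be the left-invariant differential operator defined by $X\in\mathcal U(\g)$, and put
$$
\dd(g)=\big(1+\|\Ad_g\|^2+\|\Ad_{g^{-1}}\|^2\big)^{1/2}.
$$
Then $\dd(gh)\le\dd(g)\dd(h)$ and $\dd(g^{-1})=\dd(g)$. For a C$^*$-algebra $A$, the Fr\'echet spaces $\B(G,A)$ and $\Sch(G,A)$ consist of the smooth functions $F\colon G\to A$ for which all the seminorms $\|\widetilde XF\|_\infty$, respectively $\|\dd^k\widetilde XF\|_\infty$, are finite. We omit $A$ when $A=\C$. The following routine lemma describes $\Sch(G)$ in coordinates.

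\begin{lemma}\label{l:coord}
Each of the functions $\dd$ and $w=e^{|a|}+|v|+|t|$ is dominated by a power of the other. The space $\Sch(G)$ is defined equally well by the seminorms $\|w^k\partial^\beta f\|_\infty$, and it is stable under $f\mapsto\check f$.
\end{lemma}

\begin{proof}
Let $\PP$ be the algebra generated by the coordinates and the functions $e^{za_j}$, $z\in\C$. It is closed under partial derivatives, and its elements are dominated by powers of $w$. Since $\g$ is solvable and $v_j+t_jE_j\in[\g,\g]$, the operator $\ad(v_j+t_jE_j)$ is nilpotent. Hence the matrix entries of $\Ad_{g_j}^{\pm1}$ lie in $\PP$, and $\dd$ is dominated by a power of $w$. Conversely, modulo the Lie algebra of $G_1\cdots G_{j-1}$ we have
$$
\Ad_gE_j=e^{2a_j}E_j,\qquad\Ad_gH_j=H_j-e^{a_j}v_j-2e^{2a_j}t_jE_j.
$$
The first equality, applied to $g^{\pm1}$, gives $e^{2|a_j|}=O(\dd)$. The second then gives $|v_j|+|t_j|=O(\dd^2)$.

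The matrix of the Maurer--Cartan form $\sum_j\Ad^{-1}_{g_{j+1}\cdots g_n}(g_j^{-1}\mathrm dg_j)$ has entries in $\PP$. Its determinant is constant, because the Lebesgue measure is left invariant. So the left-invariant vector fields and the coordinate vector fields generate the same $\PP$-module, which gives the second claim. The right-invariant fields differ from the left-invariant ones by $\Ad_g^{\pm1}$, so they generate this module too. This gives the last claim.
\end{proof}

\section{Deformations of function algebras}

In this section we fix $\theta\in\R^*$ and a C$^*$-algebra $A$, and compare the two ways of turning $A$-valued functions on $G$ into operators.

\subsection{The deformed product}

On an elementary group the kernel of~\cite{BG} is
$$
K(g,g')=\frac4{(\pi\theta)^{2d+2}}\,\kappa(a,a')\exp\Big\{\frac{2i}\theta S(g,g')\Big\},
$$
where
\begin{align*}
\kappa(a,a')&=\big(\cosh a\,\cosh a'\,\cosh(a-a')\big)^d\big(\cosh2a\,\cosh2a'\,\cosh(2a-2a')\big)^{1/2},\\
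S(g,g')&=\sinh(2a)\,t'-\sinh(2a')\,t+\cosh a\,\cosh a'\;\omega_0(v,v').
\end{align*}
On $G$ it is the product $K(g,g')=\prod_jK_j(g_j,g'_j)$ of the kernels of the factors. The deformed product on $\Sch(G)$ is
\begin{equation}\label{e:star}
(f_1\star f_2)(y)=\int K(g,h)\,f_1(yg)\,f_2(yh)\,dg\,dh.
\end{equation}
By Lemma~\ref{l:coord}, $K$ is dominated by a power of $\dd\otimes\dd$, and large negative powers of $\dd$ are integrable. Together with the submultiplicativity of $\dd$, this makes all integrals of $K$ against Schwartz functions below absolutely convergent.

Clearly $\overline{K(g,h)}=K(h,g)$. Moreover, $K(g^{-1}g',g^{-1}g'')$ is invariant under cyclic permutations of $(g,g',g'')$. For an elementary group this is obvious for the amplitude $\kappa$, while \eqref{e:law} gives
$$
S(g^{-1}g',g^{-1}g'')=\sum_{\text{cyclic}}\big(\sinh(2a'-2a)\,t''+\cosh(a'-a)\cosh(a''-a)\,\omega_0(v',v'')\big).
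$$
In general, the $j$th component of $g^{-1}g'$ is the image of $g_j^{-1}g'_j$ under an automorphism \eqref{e:aut} depending only on $g$, and such automorphisms preserve $K_j$. So the invariance holds for $G$ as well.

It follows that $\overline{f_1\star f_2}=\bar f_2\star\bar f_1$ and that $\int(f_1\star f_2)f_3$ is cyclically invariant. In other words, for $f,\xi,\zeta\in\Sch(G)$,
\begin{equation}\label{e:cyc}
(f\star\xi,\zeta)=\int f\,(\xi\star\bar\zeta)=(\xi,\bar f\star\zeta).
\end{equation}
It is also clear from \eqref{e:star} that $\lambda_x(f_1\star f_2)=\lambda_xf_1\star\lambda_xf_2$.

We use the following facts from the construction of $A_\theta$.

\begin{theorem}[Bieliavsky--Gayral]\label{t:BG}
\leavevmode
\begin{enumerate}
\item[(i)] Formula \eqref{e:star} defines an associative product on $\Sch(G)$.
\item[(ii)] Read as an oscillatory integral, it defines $F\star\xi\in\Sch(G,A)$ for $F\in\B(G,A)$ and $\xi\in\Sch(G,A)$. There is a uniformly bounded sequence $F_k\in C_c^\infty(G,A)$, converging pointwise to $F$, such that the ordinary integrals $F_k\star\xi$ converge to $F\star\xi$ in $\Sch(G,A)$. For $A=\C$ we have $1\star\xi=\xi$.
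\item[(iii)] The map $\xi\mapsto F\star\xi$ extends to an operator $\pi_\theta(F)\in M(\K\otimes A)$ on the Hilbert module $L^2(G)\otimes A$, and $\pi_\theta\colon\B(G,A)\to M(\K\otimes A)$ is norm continuous.
\end{enumerate}
\end{theorem}

In the published version of~\cite{BG}, see Proposition~4.10 for (i); Lemma~2.8, Theorem~4.9 and the proof of Proposition~5.19 for (ii); and Theorems~8.20 and~8.33 for (iii). The last two are stated for a representation of which $\pi_\theta$ is a multiple, by Theorem~6.43 and Lemma~7.10 there. The withdrawn Section~8.7 of~\cite{BG} is not used.

\begin{lemma}\label{l:weak}
For $F\in\B(G,A)$ and $\xi,\zeta\in\Sch(G)$ we have
\begin{equation}\label{e:weak}
(\omega_{\xi,\zeta}\otimes\iota)\pi_\theta(F)=\int F\,(\xi\star\bar\zeta).
\end{equation}
Furthermore, $\int\xi\star\bar\zeta=(\xi,\zeta)$, and the products $f_1\star f_2$ with $f_1,f_2\in\Sch(G)$ are dense in $\Sch(G)$.
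\end{lemma}

\begin{proof}
Take $F_k$ as in Theorem~\ref{t:BG}(ii). For $b\in A$, cyclicity of the kernel gives
$$
\int\big(F_k\star(\xi\otimes b)\big)\,\bar\zeta=\int F_k\,b\,(\xi\star\bar\zeta),
$$
and \eqref{e:weak} follows by dominated convergence. Now let $A=\C$ and $F=1$. Then \eqref{e:weak} is the second claim, and $F_k\star\xi\to\xi$ gives the third.
\end{proof}

We need to know how $\star$ interacts with the modular function. Put
$$
u(h)=\tfrac2\theta\big(\sinh2a_1(h),\dots,\sinh2a_n(h)\big),\qquad
\mu(\tau)=\prod_je^{-(d_j+1)\arcsinh(\theta\tau_j/2)}\quad(\tau\in\R^n).
$$
Then $\Delta(h)=\mu(u(h))$, and $K(g,h)$ depends on the coordinate $t$ of $g$ only through the factor $e^{-iu(h)\cdot t}$. For $c\in\R$ define a Fourier multiplier $M^c$ by
$$
\F(M^cf)=\mu(\tau)^c\,\F f,\qquad\text{where}\qquad(\F f)(a,v,\tau)=\int_{\R^n}e^{-i\tau\cdot t}f(a,v,t)\,dt.
$$
All derivatives of $\mu^c$ grow at most polynomially. So, by Lemma~\ref{l:coord}, both $M^c$ and multiplication by $\Delta^c$ are bijections of $\Sch(G)$. These operators are symmetric and commute with each other. Since $\mu(-\tau)=\mu(\tau)^{-1}$, we have $\overline{M^cf}=M^{-c}\bar f$. By \eqref{e:shift}, $M^c$ commutes with left translations.

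\begin{lemma}\label{l:modular}
For $f,\xi\in\Sch(G)$ and $c\in\R$ we have $f\star(\Delta^c\xi)=\Delta^c\big((M^cf)\star\xi\big)$.
\end{lemma}

\begin{proof}
Integrating $K(g,h)$ against a function of $g$ with respect to $t$ evaluates the Fourier transform of that function at $\tau=u(h)$. As $M^c$ commutes with left translations, we get
$$
\int K(g,h)\,(M^cf)(yg)\,dg=\Delta(h)^c\int K(g,h)\,f(yg)\,dg.
$$
Multiply by $\Delta(y)^c\xi(yh)$ and integrate over $h$.
\end{proof}

\subsection{The dual cocycle and quantization maps}

The dual cocycle $\Omega=\Omega_\theta$ is given by the sesquilinear form
$$
(\Omega\psi,\varphi)=\int\overline{K(g,h)}\,\big((\lambda_{g^{-1}}\otimes\lambda_{h^{-1}})\psi,\varphi\big)\,dg\,dh
$$
on $\Sch(G\times G)$. By Fubini's theorem this equals $\int\psi\,\overline{\Omega^*\varphi}$, where
$$
(\Omega^*\varphi)(x,y)=\int K(g,h)\,\varphi(g^{-1}x,h^{-1}y)\,dg\,dh.
$$
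We do not assume that the form is bounded, so for the moment $\Omega^*\varphi$ is merely a function. Consider the norm-preserving maps
$$
J\xi=\bar\xi,\qquad(\hat J\xi)(g)=\overline{(\Delta^{1/2}\xi)(g^{-1})},\qquad(\hat W\varphi)(x,y)=\varphi(yx,y),
$$
and the self-adjoint unitary $\bj=J\hat J=\hat JJ$. The maps $J$, $\hat J$ and $\bj$ are bijections of $\Sch(G)$. In \cite[Appendix~B]{BGNT} the quantization maps are defined by the operator $L=(J\otimes\hat J)\Omega\hat W^*(J\otimes\hat J)$. We start from its adjoint
$$
L^*=(J\otimes\hat J)\,\hat W\,\Omega^*\,(J\otimes\hat J),
$$
viewed as a map from $\Sch(G)\otimes_{\mathrm{alg}}\Sch(G)$ to functions on $G\times G$. Put
$$
P=M^{1/2}\Delta^{1/2}.
$$
This is a bijection of $\Sch(G)$.

\begin{lemma}\label{l:L}
For $\xi,f\in\Sch(G)$ we have
$$
L^*(\bj\xi\otimes f)(x,y)=\Delta(x)^{-1/2}\,(Pf\star\lambda_x\xi)(y).
$$
\end{lemma}

\begin{proof}
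We have $(J\otimes\hat J)(\bj\xi\otimes f)=\hat J\xi\otimes\hat Jf$, and for any function $\varphi$,
$$
\big((J\otimes\hat J)\hat W\varphi\big)(x,y)=\Delta(y)^{-1/2}\,\overline{\varphi(y^{-1}x,y^{-1})}.
$$
Since $\overline{K(g,h)}=K(h,g)$, it follows that
\begin{align*}
L^*(\bj\xi\otimes f)(x,y)&=\Delta(y)^{-1/2}\int K(h,g)\,(\Delta^{1/2}f)(yh)\,(\Delta^{1/2}\xi)(x^{-1}yg)\,dg\,dh\\
&=\Delta(x)^{-1/2}\Delta(y)^{-1/2}\big((\Delta^{1/2}f)\star(\Delta^{1/2}\lambda_x\xi)\big)(y).
\end{align*}
Now apply Lemma~\ref{l:modular} with $c=1/2$.
\end{proof}

For $F\in C_b(G,A)$ and $\eta\in\Sch(G)$ consider the convolution
$$
(F*\eta)(g)=\int F(x)\,\eta(x^{-1}g)\,dx.
$$
We have $\widetilde X(F*\eta)=F*\widetilde X\eta$, and hence
\begin{equation}\label{e:conv}
\|\widetilde X(F*\eta)\|_\infty\le\|F\|_\infty\,\|\Delta^{-1}\widetilde X\eta\|_1.
\end{equation}
Thus $\eta\mapsto F*\eta$ is a continuous map $\Sch(G)\to\B(G,A)$.

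\begin{lemma}\label{l:main}
Let $\xi,\zeta,f_1,f_2\in\Sch(G)$ and $\eta=\overline{Pf_2}\star Pf_1$. The functions $\psi_1=L^*(\bj\xi\otimes f_1)$ and $\psi_2=L^*(\bj\zeta\otimes f_2)$ are square-integrable, and for $F\in C_b(G,A)$,
\begin{equation}\label{e:main}
\int F(x^{-1})\,\psi_1(x,y)\,\overline{\psi_2(x,y)}\,dx\,dy=\int(F*\eta)\,(\xi\star\bar\zeta).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:L}, identity \eqref{e:cyc} and associativity,
\begin{align*}
\int\psi_1(x,y)\,\overline{\psi_2(x,y)}\,dy&=\Delta(x)^{-1}\,(Pf_1\star\lambda_x\xi,\;Pf_2\star\lambda_x\zeta)\\
&=\Delta(x)^{-1}\,(\eta\star\lambda_x\xi,\;\lambda_x\zeta)\\
&=\Delta(x)^{-1}\int\eta(xg)\,(\xi\star\bar\zeta)(g)\,dg.
\end{align*}
The integral over $x$ of the absolute value of the last expression is at most $\|\Delta^{-1}\eta\|_1\|\xi\star\bar\zeta\|_1$. Taking $\xi=\zeta$ and $f_1=f_2$, we see that the $\psi_i$ are square-integrable. To get \eqref{e:main}, multiply by $F(x^{-1})$, integrate over $x$, and replace $x$ by $x^{-1}$.
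\end{proof}

The case $F=1$ shows that the form $\Omega$ is bounded.

\begin{corollary}\label{c:iso}
The maps $L^*$ and $\Omega^*$ extend to isometries of $L^2(G\times G)$.
\end{corollary}

\begin{proof}
The function $1*\eta$ is the constant $\int\Delta^{-1}\eta$. By Lemma~\ref{l:modular} with $c=-1$, we have $\Delta^{-1}\eta=(M\overline{Pf_2})\star(\Delta^{-1}Pf_1)$. Since $M\overline{Pf_2}=\overline{M^{-1}Pf_2}$, Lemma~\ref{l:weak} gives
$$
\int\Delta^{-1}\eta=(\Delta^{-1}Pf_1,\,M^{-1}Pf_2)=(M^{1/2}\Delta^{-1/2}f_1,\,M^{-1/2}\Delta^{1/2}f_2)=(f_1,f_2).
$$
So \eqref{e:main} for $F=1$ reads $(\psi_1,\psi_2)=(\xi,\zeta)(f_1,f_2)$. Hence $L^*$, and with it $\Omega^*$, is isometric on $\Sch(G)\otimes_{\mathrm{alg}}\Sch(G)$. This space is dense in both $\Sch(G\times G)$ and $L^2(G\times G)$.
\end{proof}

In particular, $\Omega$ and $L$ are coisometries. For $\nu\in\K^*$ the quantization map is now defined on $C_b(G,A)\subset M(\K\otimes A)$ by
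$$
(T_\nu\otimes\iota)(F)=(\iota\otimes\nu\otimes\iota)(L_{12}F_{13}L_{12}^*)\in M(\K\otimes A).
$$
Its norm is at most $\|\nu\|$.

\begin{proposition}\label{p:quant}
For $F\in C_b(G,A)$ and $f_1,f_2\in\Sch(G)$ we have
$$
(T_{\omega_{f_1,f_2}}\otimes\iota)(\check F)=(\bj\otimes1)\,\pi_\theta\big(F*(\overline{Pf_2}\star Pf_1)\big)\,(\bj\otimes1).
$$
\end{proposition}

\begin{proof}
Apply $\omega_{\bj\xi,\bj\zeta}\otimes\iota$ to both sides, for $\xi,\zeta\in\Sch(G)$. By definition, the left side becomes the left side of \eqref{e:main}. By \eqref{e:weak}, the right side becomes the right side of \eqref{e:main}. These slice maps separate the points of $M(\K\otimes A)$.
\end{proof}

\section{Deformations of \texorpdfstring{C$^*$}{C*}-algebras}

Let $\alpha$ be a strongly continuous action of $G$ on $A$. For $b\in A$ define two functions in $C_b(G,A)$ by
$$
\check\alpha(b)(g)=\alpha_g(b),\qquad\alpha(b)(g)=\alpha_{g^{-1}}(b).
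$$
The smooth vectors form a Fr\'echet space $A^\infty$, with seminorms $\|Xb\|=\|\widetilde X\check\alpha(b)\|_\infty$ for $X\in\mathcal U(\g)$. It consists of the elements $b$ with $\check\alpha(b)\in\B(G,A)$. The first deformation of $A$ is
$$
A_\theta=[\pi_\theta(\check\alpha(b)):b\in A^\infty]\subset M(\K\otimes A),
$$
which is a C$^*$-algebra by \cite[Section~8.5]{BG}. The second deformation $A_{\Omega_\theta}$ is the C$^*$-subalgebra of $M(\K\otimes A)$ generated by the elements $(T_\nu\otimes\iota)\alpha(b)$ with $b\in A$ and $\nu\in\K^*$.

\begin{theorem}\label{t:main}
Let $G$ be a negatively curved K\"ahlerian Lie group acting strongly continuously on a C$^*$-algebra $A$, and let $\theta\in\R^*$. Then
$$
A_{\Omega_\theta}=[(T_\nu\otimes\iota)\alpha(b):b\in A,\ \nu\in\K^*]=(\bj\otimes1)A_\theta(\bj\otimes1).
$$
\end{theorem}

\begin{proof}
Write the middle space as $(\bj\otimes1)B(\bj\otimes1)$. Since $A_\theta$ is a C$^*$-algebra, it suffices to show that $B=A_\theta$.

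The functionals $\omega_{f_1,f_2}$ with $f_1,f_2\in\Sch(G)$ span a dense subspace of $\K^*$, and $P$ is a bijection of $\Sch(G)$. So, by Proposition~\ref{p:quant}, $B$ is the closed linear span of the operators $\pi_\theta(\check\alpha(b)*\eta)$, where $b\in A$ and $\eta$ is a product of two elements of $\Sch(G)$ with respect to $\star$. These products are dense in $\Sch(G)$ by Lemma~\ref{l:weak}, and the operator depends continuously on $\eta$ by \eqref{e:conv} and Theorem~\ref{t:BG}(iii). Therefore
$$
B=[\pi_\theta(\check\alpha(b)*\eta):b\in A,\ \eta\in\Sch(G)].
$$

The substitution $x=gy$ in the convolution gives
$$
\check\alpha(b)*\eta=\check\alpha(b_\eta),\qquad\text{where}\qquad b_\eta=\int\eta(y^{-1})\,\alpha_y(b)\,dy.
$$
By \eqref{e:conv} we have $b_\eta\in A^\infty$, so $B\subset A_\theta$.

Conversely, let $b\in A^\infty$. For every $X\in\mathcal U(\g)$ we have $X\alpha_y(b)=\alpha_y((\Ad_{y^{-1}}X)b)\to Xb$ as $y\to e$. Choose nonnegative $\eta_k\in C_c^\infty(G)$ with $\int\check\eta_k=1$ and supports shrinking to $e$. Then $b_{\eta_k}\to b$ in $A^\infty$, that is, $\check\alpha(b)*\eta_k\to\check\alpha(b)$ in $\B(G,A)$. By Theorem~\ref{t:BG}(iii) we conclude that $\pi_\theta(\check\alpha(b))\in B$. Thus $A_\theta\subset B$.
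\end{proof}

\end{document}
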